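\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}

\title{Structure of zero-free minimizers in Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p<\infty$, and let $f$ have least $A^p$-norm among the zero-free holomorphic functions on the unit disc with $m+1$ prescribed Taylor coefficients. We prove that $f^{p/2}$ is a polynomial of degree at most $m$ times a singular inner function with at most $m$ atoms, as conjectured by Aharonov, B\'en\'eteau, Khavinson and Shapiro. The number $m$ is sharp, and minimizers are characterized among such products by the vanishing of residues. For interpolation at several nodes, the singular measure is again a finite sum of atoms, with an explicit bound on their number. The minimal norm is shown to be locally $C^{1,1}$ in the data.
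\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finding the shape of the solution to an extremal problem with finitely many constraints is an old theme in function theory. We begin with two families of such problems in the Bergman spaces $A^p$.

In the first family the constraints are linear. The basic example is to minimize $\|f\|_p$ subject to $f(z)=1$, where $p\ge1$. If $m_p(\cdot,z)$ is the minimizer and $m_p(z)$ its norm, then the first variation gives
\begin{equation}\label{eq:CZ}
u(z)=m_p(z)^{-p}\int |m_p(\cdot,z)|^{p-2}\,\overline{m_p(\cdot,z)}\,u,\qquad u\in A^p
\end{equation}
(cf. Chen--Zhang \cite{CZ}). Thus the minimizer supplies the weight in its own reproducing formula. Chen and Xiong \cite{CX} showed that regularity can be extracted from this identity. They tested it against well-chosen functions and applied pointwise convexity inequalities, and so proved that the $p$-Bergman kernel is locally $C^{1,1}$ and, for $p>1$, that the minimizer is locally Lipschitz in $z$.

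In the second family the competitors are not allowed to vanish. Let $\D$ be the unit disc, $\T$ its boundary and $dA$ the normalized area measure. For $0<p<\infty$ and $c=(c_0,\dots,c_m)\in\C^{m+1}$ with $c_0\ne0$, put
\begin{equation}\label{eq:coef}
\mu_p(c):=\inf\left\{\int_\D|f|^p\,dA:\ f\in\mathcal O(\D)\text{ zero-free},\ f=\sum_{j=0}^m c_jz^j+O(z^{m+1})\right\}.
\end{equation}
There is a unique minimizer, which we call $f_c$. For bounded zero-free functions, coefficient problems reduce to Carath\'eodory's theory of functions with positive real part, and the extremals are singular inner functions with finitely many atoms (cf. \cite{HSZ}). No such reduction is available for area integrals. Problem \eqref{eq:coef} was studied by Aharonov, B\'en\'eteau, Khavinson and Shapiro \cite{ABKS}. They proved, among other things, that the minimizer is bounded, so that it has an inner--outer factorization, and they proposed the following form for it (see also \cite{BK}).

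\begin{conjecture}
$f_c^{p/2}=NS$, where $N$ is a polynomial of degree at most $m$ without zeros in $\D$, and
\begin{equation}\label{eq:S}
S(z)=\exp\left(-\sum_{j=1}^k\lambda_j\frac{\zeta_j+z}{\zeta_j-z}\right),\qquad \lambda_j>0,
\end{equation}
with distinct $\zeta_1,\dots,\zeta_k\in\T$ and $0\le k\le m$.
\end{conjecture}

The case $m=1$ was settled by Sheil-Small \cite{SS}. To our knowledge the conjecture has remained open for $m\ge2$. The main difficulty is to control the singular measure, which a priori need not be atomic.

The approach of \cite{CX} suggests where to start. Since $f_c\exp(tz^{m+1}u)$ is a competitor for all $t\in\C$ and $u\in H^\infty$, the first variation gives
\begin{equation}\label{eq:RPFintro}
\int_\D|f_c|^p\,u\,dA=\sum_{j=0}^m\gamma_j\,u^{(j)}(0),\qquad u\in H^\infty,
\end{equation}
for certain constants $\gamma_j$. This is the counterpart of \eqref{eq:CZ}. Testing it against suitable rational functions, we obtain our main result.

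\begin{theorem}\label{th:main}
The conjecture holds for all $m\ge0$ and $0<p<\infty$. More precisely, a zero-free function $f\in\mathcal O(\D)$ is the minimizer of \eqref{eq:coef} for its own first $m+1$ coefficients if and only if $f^{p/2}=NS$, where $N$ is a polynomial of degree at most $m$ without zeros in $\D$, $S$ is given by \eqref{eq:S} for some $k\ge0$, and
\begin{equation}\label{eq:res}
\Res(NS,\zeta_j)=0,\qquad 1\le j\le k.
\end{equation}
In this case $k\le m$.
\end{theorem}

Here $S$ is regarded as a holomorphic function on $\C\setminus\{\zeta_1,\dots,\zeta_k\}$. The theorem reduces \eqref{eq:coef} to finitely many equations in finitely many unknowns. Both extreme values of $k$ occur.

\begin{corollary}\label{cor:sharp}
We have $k=0$ if and only if the Taylor polynomial of degree $m$ of $f_c^{p/2}$, which depends only on $c$ and $p$, has no zeros in $\D$. If $m\ge1$ and $c=(1,0,\dots,0,c_m)$ with $p|c_m|>2$, then $k=m$.
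\end{corollary}

For $p=2$, condition \eqref{eq:res} says that $f_c$ has a single-valued primitive. Hence we get the following.

\begin{corollary}\label{cor:area}
Among the locally univalent functions $F$ on $\D$ with prescribed derivatives $F'(0)\neq0,F''(0),\dots,F^{(m+1)}(0)$, the one whose image has least area, counted with multiplicity, extends holomorphically to the whole plane with at most $m$ points of $\T$ removed.
\end{corollary}

The method also applies to interpolation at several nodes. Let $\alpha_1,\dots,\alpha_r\in\D$ be distinct, let $n_1,\dots,n_r\ge1$, and set
\begin{equation}\label{eq:data}
\begin{gathered}
n:=\sum_i n_i,\qquad d:=n+r-2,\qquad Q(z):=\prod_i(1-\overline\alpha_iz)^{n_i+1},\\
\kappa:=2\max_{\zeta\in\T}\sum_{\alpha_i\ne0}n_i\re\frac1{1-\overline\alpha_i\zeta}.
\end{gathered}
\end{equation}

\begin{theorem}\label{th:nodes}
Let $0<p<\infty$. Suppose that $f$ has least $A^p$-norm among the zero-free functions with prescribed derivatives of orders $0,\dots,n_i-1$ at $\alpha_i$, $1\le i\le r$. Then
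\[
f^{p/2}=NS/Q,
\]
where $N$ is a polynomial of degree at most $d$ without zeros in $\D$, and $S$ is given by \eqref{eq:S} with $k<\max\{n,\kappa\}$. All residues of $NS/Q$ in $\C$ vanish.
\end{theorem}

\begin{remark}
For $r\ge2$ the expected bound is $k\le d$, and we do not prove this for all configurations of nodes. Theorem \ref{th:nodes} gives it whenever $\kappa\le d+1$. For instance, $k\le 2n-2$ for $n$ simple nodes with $\alpha_1=0$ and all $|\alpha_i|\le1/(2n-1)$.
\end{remark}

Although atoms appear and disappear as the data vary, the two regularity theorems of \cite{CX} quoted above have analogues for every $p>0$.

\begin{theorem}\label{th:param}
The function $\mu_p$ is locally $C^{1,1}$ on $(\C\setminus\{0\})\times\C^m$. For every compact set $K\subset\D$, the map $c\mapsto f_c|_K\in C(K)$ is locally Lipschitz continuous.
\end{theorem}

The new step is Proposition \ref{prop:key}. Suppose that the minimizer comes arbitrarily close to zero near $m+1$ boundary points. We test \eqref{eq:RPFintro} against a rational function that is positive on $\T$ and has poles approaching these points. The result tends to zero, yet it dominates a Dirichlet integral built from the primitive of $f_c^{p/2}$. This forces the primitive to be rational.

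The other ingredients are known in some form. The passage to $f^{p/2}$ and the boundedness of minimizers are in \cite{ABKS}; we prove the latter by a boundary variation of Hadamard--Schiffer type. The use of the primitive to turn area integrals into boundary integrals goes back at least to Ryabykh \cite{Ry}. Analytic continuation through the Cauchy transform is standard for quadrature domains (cf. \cite{AS}). The proof of Theorem \ref{th:param} is the monotonicity argument of \cite{CX}, applied to the exponential function. Apart from textbook facts on $H^\infty$ (cf. \cite{Du}), the paper is self-contained.

\section{Preliminaries}

\subsection{Some notation}

We fix the nodes $\alpha_i$ and multiplicities $n_i$, keep the notation \eqref{eq:data}, and put
\[
b(z):=\prod_i\left(\frac{z-\alpha_i}{1-\overline\alpha_iz}\right)^{n_i}.
\]
Problem \eqref{eq:coef} is the case $r=1$, $\alpha_1=0$, $n=m+1$. There $Q=1$, $d=m$ and $\kappa=0$.

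For $u,v\in\mathcal O(\D)$ we write $u\equiv v$ if $(u-v)/b$ is holomorphic. Let $\mathcal P$ be the space of polynomials of degree less than $n$, with the supremum norm on $\D$. Let $I(u)\in\mathcal P$ be the Hermite interpolation polynomial, defined by $I(u)\equiv u$. Note that $u-I(u)\in bH^\infty$ if $u\in H^\infty$.

We write $\langle u,v\rangle:=\int_\T u\overline v\,d\sigma$, where $\sigma$ is normalized arc length. For meromorphic $u$ we put $u^*(z):=\overline{u(1/\overline z)}$, so that $u^*=\overline u$ on $\T$.

\subsection{Some elementary facts}

For real $s,t$ we have
\begin{align}
e^{2s}&\ge e^{2t}+2e^{2t}(s-t),\label{eq:convex}\\
(e^{2s}-e^{2t})(s-t)&\ge2(e^s-e^t)^2.\label{eq:monotone}
\end{align}
The second inequality holds because the mean of $e^x$ over an interval is at most the average of its values at the endpoints.

Let $F\in\mathcal O(\D)$ with $F'\in H^\infty$. Let $u$ be the sum of a function in $H^\infty$ and a linear combination of finitely many functions $1/(z-x_j)$, $x_j\in\D$. Then
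\begin{equation}\label{eq:green}
\int_\T zu\overline F\,d\sigma=\int_\D u\overline{F'}\,dA+\sum_j\Res(u,x_j)\,\overline{F(x_j)}.
\end{equation}
For $u\in H^\infty$ this is Parseval's formula. For $u=1/(z-x)$ the left side equals $\overline{F(0)}$, and the area integral equals $\overline{F(0)}-\overline{F(x)}$.

\begin{lemma}\label{lm:remove}
Let $u$ be holomorphic in a punctured neighbourhood of $\zeta\in\T$. Suppose that in this neighbourhood $u$ is bounded on $\T$ and $|u(z)|\le C\big|1-|z|\big|^{-2}$. Then the singularity at $\zeta$ is removable.
\end{lemma}

\begin{proof}
Put $s=|z-\zeta|/2$. The mean of $\big|1-|t|\big|^{-1/2}$ over the disc $|t-z|<s$ is $O(s^{-1/2})$. Since $|u|^{1/4}$ is subharmonic, $u(z)=O(s^{-2})$. So $\zeta$ is at worst a pole, and a pole is excluded by the boundedness on $\T$.
\end{proof}

\section{The reproducing formula}

The problems become convex after taking logarithms. Set
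\[
E(g):=\int_\D|e^g|^2\,dA,\qquad V(a):=\inf\{E(g):g\in\mathcal O(\D),\ g\equiv a\},\quad a\in\mathcal P.
\]
Clearly $E$ is convex and $V(a)\le E(a)<\infty$.

\begin{lemma}\label{lm:exist}
The infimum $V(a)$ is attained at exactly one function $g_a$.
\end{lemma}

\begin{proof}
For a minimizing sequence $g_j$, the functions $e^{g_j}$ form a normal family, and $g_j(\alpha_1)=a(\alpha_1)$. By Hurwitz's theorem a subsequence of $g_j$ converges locally uniformly. The limit is a minimizer by Fatou's lemma. If $g,g'$ are minimizers, then
\[
V(a)\le E\left(\frac{g+g'}2\right)=\int_\D|e^g||e^{g'}|\,dA\le V(a).
\]
Equality in the Cauchy--Schwarz inequality gives $\re g=\re g'$. Since $g(\alpha_1)=g'(\alpha_1)$, we get $g=g'$.
\end{proof}

We call a zero-free function $h=e^g$ \emph{minimal} if $g=g_a$ for $a=I(g)$. This does not depend on the branch of the logarithm.

If $f$ is as in Theorem \ref{th:nodes}, then $h=f^{p/2}$ is minimal. Indeed, $fe^{bu}\equiv f$ is zero-free for every $u\in\mathcal O(\D)$. When there is only one node, every competitor has the form $fe^{bu}$, so the converse holds as well. In particular $f_c$ exists and is unique.

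\begin{lemma}\label{lm:support}
Let $h=e^g$ be minimal, and define $L(u):=\int_\D|h|^2I(u)\,dA$ for $u\in\mathcal O(\D)$. Then
\begin{equation}\label{eq:support}
E(g')\ge E(g)+2\re L(g'-g),\qquad g'\in\mathcal O(\D).
\end{equation}
Moreover, $\int_\D|h|^2u\,dA=L(u)$ for all $u\in H^\infty$.
\end{lemma}

\begin{proof}
We may assume $E(g')<\infty$. Let $P=I(g'-g)$ and $0<t<1$. Then
\[
tg'+(1-t)\left(g-\frac{t}{1-t}P\right)=g+t(g'-g-P)\equiv g.
\]
By minimality and convexity,
\[
E(g)\le tE(g')+(1-t)E\left(g-\frac t{1-t}P\right)
=E(g)+t\big(E(g')-E(g)-2\re L(g'-g)\big)+O(t^2).
\]
Letting $t\to0$ gives \eqref{eq:support}. For the last assertion, take $g'=g+tu$ in \eqref{eq:support} and let $t\to0$ in $\C$ along every direction.
\end{proof}

\begin{lemma}\label{lm:bounded}
Minimal functions are bounded.
\end{lemma}

\begin{proof}
Let $h=e^g$ be minimal, $\zeta\in\T$ and $\varepsilon>0$ small. The map $\chi(w)=\zeta(i-w)/(i+w)$ takes the upper half-plane $\mathbb H$ onto $\D$. The map $J(w)=w+\varepsilon^2/w$ takes $\mathbb H\cap\{|w|>\varepsilon\}$ conformally onto $\mathbb H$. Hence $\theta:=\chi\circ J^{-1}\circ\chi^{-1}$ maps $\D$ conformally onto $\D\setminus B$, where $B=\chi(\mathbb H\cap\{|w|\le\varepsilon\})$. Moreover $\theta(z)=z+O(\varepsilon^2)$ on each compact subset of $\D$, uniformly in $\zeta$.

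Put $g'=g\circ\theta+\log\theta'$, with the branch for which $\log\theta'(0)=O(\varepsilon^2)$. Then $E(g')=E(g)-\int_B|h|^2\,dA$ and $L(g'-g)=O(\varepsilon^2)$. So \eqref{eq:support} gives
\[
\int_B|h|^2\,dA\le C\varepsilon^2,
\]
with $C$ independent of $\zeta$ and $\varepsilon$. The set $B$ contains a disc of radius comparable to $\varepsilon$ centred at $\chi(i\varepsilon/2)=\zeta(2-\varepsilon)/(2+\varepsilon)$. The mean-value inequality now bounds $|h|$ at all these centres, and they fill the part of $\D$ near $\T$.
\end{proof}

\begin{proposition}\label{prop:char}
A zero-free function $h\in\mathcal O(\D)$ is minimal if and only if $h\in H^\infty$ and
\begin{equation}\label{eq:RPF}
\int_\D|h|^2\,b\,u\,dA=0,\qquad u\in H^\infty.
\end{equation}
In this case
\begin{equation}\label{eq:RPFlog}
\int_\D|h|^2\re g'\,dA=\re\int_\D|h|^2I(g')\,dA\qquad\text{whenever }E(g')<\infty.
\end{equation}
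\end{proposition}

\begin{proof}
Necessity follows from Lemmas \ref{lm:support} and \ref{lm:bounded}. Conversely, let $h=e^g$ be bounded and satisfy \eqref{eq:RPF}, and let $E(g')<\infty$. The positive part of the harmonic function $\re g'$ is integrable. Hence $\re g'\in L^1(dA)$ by the mean-value property, and its dilates converge to it in $L^1(dA)$. By \eqref{eq:RPF}, formula \eqref{eq:RPFlog} holds for $g'(\rho z)$ with $\rho<1$. Since $h$ is bounded, we may let $\rho\to1$, which proves \eqref{eq:RPFlog}.

If in addition $g'\equiv g$, then \eqref{eq:convex} and \eqref{eq:RPFlog} give
\[
E(g')-E(g)\ge2\int_\D|h|^2\re(g'-g)\,dA=0.\qedhere
\]
\end{proof}

\section{Boundary zeros of minimal functions}\label{sec:zeros}

Throughout this section $h$ is minimal and $F$ is a primitive of $h$. By Lemma \ref{lm:bounded}, $F$ is Lipschitz continuous on $\overline\D$. We shall estimate the size of
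\[
Z:=\Big\{\zeta\in\T:\ \liminf_{\D\ni z\to\zeta}|h(z)|=0\Big\}.
\]

\subsection{The Cauchy transform}

Define
\[
U(x):=\int_\D\frac{b(z)|h(z)|^2}{x-z}\,dA(z),\qquad x\in\D.
\]
This is a bounded continuous function, and $\partial U/\partial\overline x=b|h|^2$ in the sense of distributions.

\begin{lemma}\label{lm:U}
We have $|U(x)|\le C(1-|x|^2)$. If $x$ runs through a sequence along which $h(x)\to0$, then $U(x)=o(1-|x|^2)$.
\end{lemma}

\begin{proof}
Put $e_x(z)=(1-|x|^2)/(1-\overline xz)$ and $\tau_x(z)=(x-z)/(1-\overline xz)$. Since $e_x(x)=1$, the function $(e_x^3-1)/(x-z)$ belongs to $H^\infty$. By \eqref{eq:RPF} we may therefore insert the factor $e_x^3$ into the integral defining $U(x)$. As
\[
\frac{|e_x(z)|^3}{|x-z|}=(1-|x|^2)\frac{|\tau_x'(z)|^2}{|\tau_x(z)|},
\]
the substitution $w=\tau_x(z)$ gives
\[
|U(x)|\le(1-|x|^2)\int_\D\frac{|h\circ\tau_x(w)|^2}{|w|}\,dA(w).
\]
This proves the first assertion.

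The functions $h\circ\tau_x$ are zero-free and uniformly bounded, and they take the value $h(x)$ at $0$. If $h(x)\to0$, they tend to zero pointwise, by Harnack's inequality applied to $\log(\|h\|_\infty/|h\circ\tau_x|)$. The second assertion follows by dominated convergence.
\end{proof}

\subsection{The number of boundary zeros}

\begin{proposition}\label{prop:key}
If $Z$ has at least $\max\{n,\kappa\}$ points, then $h$ is a rational function. In particular, $Z$ is always finite.
\end{proposition}

\begin{proof}
Take distinct points $\zeta_1,\dots,\zeta_\ell\in Z$ with $\ell\ge\max\{n,\kappa\}$. Choose a sequence of tuples $(x_1,\dots,x_\ell)\in\D^\ell$ such that $x_j\to\zeta_j$ and $h(x_j)\to0$ for each $j$. All limits below are taken along this sequence, and we suppress its index. We may assume that the $x_j$ are distinct and stay away from the nodes.

Let $q(z)=\prod_{\alpha_i\ne0}(z-\alpha_i)^{n_i}$. Its degree $n'$ satisfies $n'\le n\le \ell$, so we can write
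\[
\varphi(z):=\frac{q(z)}{\prod_j(z-x_j)}=\rho_0+\sum_{j=1}^\ell\frac{\rho_j}{z-x_j}.
\]
The coefficients $\rho_0,\dots,\rho_\ell$ converge, because the $\zeta_j$ are distinct. Put
\[
W:=\sum_{j=1}^\ell\frac{\rho_jF(x_j)}{z-x_j},\qquad
v:=\varphi F-W=\rho_0F+\sum_{j=1}^\ell\rho_j\frac{F-F(x_j)}{z-x_j}.
\]
For each fixed tuple, $v$ and $v'$ belong to $H^\infty$. We estimate $\langle z\varphi h,v\rangle$ in two ways.

\medskip
\emph{Step 1: a lower bound.} Set
\[
\psi:=-\frac{z\varphi'}{\varphi}=\sum_{j=1}^\ell\frac z{z-x_j}-\sum_{\alpha_i\ne0}\frac{n_iz}{z-\alpha_i}.
\]
On $\T$, each term of the first sum has real part greater than $1/2$. The second sum has real part at most $\kappa/2$, by \eqref{eq:data}. Thus $\re\psi\ge(\ell-\kappa)/2\ge0$ on $\T$.

Differentiating $\varphi F=v+W$, we obtain
\[
z\varphi h=zv'+\psi v+(zW'+\psi W).
\]
The function in parentheses is rational, has all its poles in $\D$, and vanishes at infinity. Hence it is orthogonal to $H^2$. Since $\langle zv',v\rangle=\int_\D|v'|^2\,dA$, it follows that
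\begin{equation}\label{eq:lower}
\re\langle z\varphi h,v\rangle=\int_\D|v'|^2\,dA+\int_\T|v|^2\re\psi\,d\sigma\ge\int_\D|v'|^2\,dA.
\end{equation}

\medskip
\emph{Step 2: the pairing tends to zero.} The functions
\[
\varphi^*(z)=\overline\rho_0+\sum_{i=1}^\ell\frac{\overline\rho_iz}{1-\overline x_iz},\qquad
W^*(z)=\sum_{i=1}^\ell\frac{\overline{\rho_iF(x_i)}\,z}{1-\overline x_iz}
\]
are holomorphic near $\overline\D$, and $\overline v=\varphi^*\overline F-W^*$ on $\T$. Put $M:=\varphi\varphi^*$. We apply \eqref{eq:green} with $u=Mh$, and the residue theorem to $\varphi hW^*$. This gives
\begin{equation}\label{eq:pair}
\langle z\varphi h,v\rangle=\int_\D M|h|^2\,dA+\sum_{j=1}^\ell\rho_jh(x_j)\Big(\varphi^*(x_j)\overline{F(x_j)}-W^*(x_j)\Big).
\end{equation}
In the last factor the singular terms with $i=j$ cancel. What remains is
\[
\overline{\rho_0F(x_j)}+\sum_{i\ne j}\frac{\overline\rho_i\,x_j\,\overline{\big(F(x_j)-F(x_i)\big)}}{1-\overline x_ix_j},
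\]
which is bounded because $\zeta_i\ne\zeta_j$. As $h(x_j)\to0$, the sum in \eqref{eq:pair} tends to zero.

It remains to treat the integral in \eqref{eq:pair}. The function $\varphi$ vanishes to order $n_i$ at each node $\alpha_i\neq0$. The function $\varphi^*$ vanishes at $0$ to order $\ell-n'\ge n-n'$, and $n-n'$ is the multiplicity of $0$ as a node. Hence the only poles of $M/b$ in $\overline\D$ are simple poles at the $x_j$, with residues
\[
\omega_j=\frac{\rho_j\varphi^*(x_j)}{b(x_j)}=O\left(\frac1{1-|x_j|^2}\right).
\]
Thus $M/b-\sum_j\omega_j/(z-x_j)\in H^\infty$. By \eqref{eq:RPF} and Lemma \ref{lm:U},
\[
\int_\D M|h|^2\,dA=-\sum_{j=1}^\ell\omega_jU(x_j)\longrightarrow0.
\]
We conclude that $\langle z\varphi h,v\rangle\to0$.

\medskip
\emph{Step 3: conclusion.} By \eqref{eq:lower} and Step 2, $\int_\D|v'|^2\,dA\to0$. On the other hand, $v$ converges locally uniformly in $\D$ to
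\[
\frac{q}{\prod_j(z-\zeta_j)}\,F-W_\infty,
\]
where $W_\infty=\lim W$ is rational. This limit must be constant. Hence $F$ is rational, and so is $h$.

Finally, for a rational function $h\not\equiv0$ the set $Z$ consists of its zeros on $\T$. So $Z$ is finite in every case.
\end{proof}

\section{Structure of minimal functions}

The theorems on the form of minimizers follow from the next statement.

\begin{theorem}\label{th:minimal}
A zero-free function $h\in\mathcal O(\D)$ is minimal if and only if $h=NS/Q$, where $N$ is a polynomial of degree at most $d$ without zeros in $\D$, $S$ is given by \eqref{eq:S} for some $k\ge0$, and all residues of $NS/Q$ in $\C$ vanish. In this case $k<\max\{n,\kappa\}$.
\end{theorem}

\subsection{Necessity}

Let $h$ be minimal, and let $F$, $U$, $Z$ be as in \S\,\ref{sec:zeros}. By Weyl's lemma,
\[
A:=bh\overline F-U
\]
is holomorphic in $\D$, and it is bounded. Therefore
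\[
G:=\frac A{bh}=\overline F-\frac U{bh}
\]
is meromorphic in $\D$. Its only possible poles are the nodes $\alpha_i$, with order at most $n_i$. If $\zeta\in\T\setminus Z$, then $G(z)\to\overline{F(\zeta)}$ as $z\to\zeta$, by Lemma \ref{lm:U}.

Define $F:=G^*$ outside $\overline\D$. The set $Z$ is finite by Proposition \ref{prop:key}. Morera's theorem now shows that $F$ is meromorphic on $\widehat\C\setminus Z$, and $F^*=G$. Thus $h=F'$ is also meromorphic on $\widehat\C\setminus Z$. Differentiating $G=F^*$ gives
\begin{equation}\label{eq:hh}
hh^*=-z^2hG'.
\end{equation}

We claim that the singularities of $hh^*$ at the points of $Z$ are removable. In $\D$ we have
\[
hG'=(hG)'-hG\,\frac{h'}h.
\]
The function $hG=A/b$ is bounded near $\T$, so $(hG)'=O((1-|z|)^{-1})$ there. Since $\re\log h$ is bounded above, the Herglotz representation gives $h'/h=O((1-|z|)^{-2})$. By \eqref{eq:hh}, $hh^*=O\big(\big|1-|z|\big|^{-2}\big)$ as $z$ approaches $\T$ from inside. The same estimate holds from outside, because $(hh^*)^*=hh^*$. On $\T\setminus Z$ the function $hh^*=|h|^2$ is bounded. The claim follows from Lemma \ref{lm:remove}.

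Now put $R:=QQ^*hh^*$. Since $Q^*=z^{-n-r}\prod_i(z-\alpha_i)^{n_i+1}$, formula \eqref{eq:hh} gives
\[
R=-z^{-d}\,Q\,h\cdot G'\prod_i(z-\alpha_i)^{n_i+1}.
\]
So the only possible singularity of $R$ in $\overline\D$ is a pole of order at most $d$ at the origin. As $R^*=R$, the restriction of $R$ to $\T$ is a trigonometric polynomial of degree at most $d$. It is nonnegative and not identically zero. By the Fej\'er--Riesz theorem, $R=|N|^2$ on $\T$ for a polynomial $N$ of degree at most $d$ without zeros in $\D$. Thus $|h|=|N/Q|$ almost everywhere on $\T$.

Since $h$ is bounded and zero-free, the canonical factorization gives $h=NS/Q$ with a singular inner function $S$, after multiplying $N$ by a unimodular constant. We have $\liminf_{z\to\zeta}|S(z)|=0$ at every point $\zeta$ in the support of the singular measure. This support is therefore contained in the finite set $Z$, so $S$ has the form \eqref{eq:S} with $k\le\#Z$. If $k\ge1$, then $h$ is not rational, and Proposition \ref{prop:key} gives $k<\max\{n,\kappa\}$. For $k=0$ this inequality is trivial.

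Finally, $NS/Q=F'$ on $\C\setminus Z$ by the identity theorem. Hence all residues of $NS/Q$ vanish.

\subsection{Sufficiency}

Let $h=NS/Q$ be as in Theorem \ref{th:minimal}. Then $h$ is bounded and zero-free in $\D$. As its residues vanish, it has a primitive $F$ that is meromorphic on $\C\setminus\{\zeta_1,\dots,\zeta_k\}$.

If $\alpha_i\ne0$, then $F$ has at most a pole of order $n_i$ at $1/\overline\alpha_i$. If no node is zero, then $h=O(z^{-2})$ at infinity, so $F$ is bounded there. If $\alpha_i=0$, then $h=O(z^{n_i-1})$ and $F=O(z^{n_i})$ at infinity. In all cases $bhF^*$ is holomorphic in $\D$, and it extends holomorphically across $\T\setminus\{\zeta_1,\dots,\zeta_k\}$.

We show that $bhF^*$ is bounded in $\D$ near each $\zeta_j$. Use the coordinate $w=i(\zeta_j+z)/(\zeta_j-z)$, in which the exterior of $\overline\D$ is the lower half-plane and $\zeta_j$ is the point at infinity. For a sufficiently large $\rho$ we have
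\[
\frac{dF}{dw}=B(w)\,e^{i\lambda_jw},\qquad |w|\ge\rho,
\]
where $B$ is holomorphic and $B(w)=O(|w|^{-2})$. Hence $F$ is bounded on the set
\[
\Sigma=\{|w|=\rho\}\cup\{w\in\mathbb R:|w|\ge\rho\}.
\]
A point $w$ of the lower half-plane with $|w|>\rho$ can be joined to $\Sigma$ by a vertical segment going upwards. Integration along this segment gives
\[
|F|\le C+C\int_0^{|\operatorname{Im}w|}e^{\lambda_jy}\,dy\le C'\,|e^{i\lambda_jw}|.
\]
The function $Se^{-i\lambda_jw}$ is holomorphic and nonzero at $\zeta_j$. So $F/S$ is bounded near $\zeta_j$ outside the disc. Since $SS^*=1$, the function $SF^*=(F/S)^*$ is bounded near $\zeta_j$ inside the disc.

We have shown that $bhF^*\in H^\infty$. By \eqref{eq:green},
\[
\int_\D|h|^2\,b\,u\,dA=\int_\T zu\,(bhF^*)\,d\sigma=0,\qquad u\in H^\infty.
\]
Proposition \ref{prop:char} shows that $h$ is minimal. This completes the proof of Theorem \ref{th:minimal}.\qed

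\subsection{Proofs of the results on the form of minimizers}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:nodes}]
We saw after Lemma \ref{lm:exist} that $f^{p/2}$ is minimal whenever $f$ is a minimizer, and that the converse holds for one node. So Theorem \ref{th:nodes} follows from Theorem \ref{th:minimal}. For \eqref{eq:coef} we have $Q=1$, $d=m$ and $\max\{n,\kappa\}=m+1$, which gives Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $k=0$, then $f_c^{p/2}=N$ equals its Taylor polynomial of degree $m$, which is therefore zero-free in $\D$. Conversely, if this Taylor polynomial $N$ is zero-free in $\D$, then $N^{2/p}$ is a minimizer with data $c$ by Theorem \ref{th:main}. Hence $f_c=N^{2/p}$.

For the particular $c$ in the statement, the Taylor polynomial is $1+\frac p2c_mz^m$. It has zeros in $\D$, so $k\ge1$. By uniqueness, $f_c(e^{2\pi i/m}z)=f_c(z)$. The set of atoms is thus invariant under rotation by $2\pi/m$. This gives $k\ge m$, and so $k=m$.
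\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:area}]
The area is $\pi\int_\D|F'|^2\,dA$, so $F'$ solves \eqref{eq:coef} with $p=2$. Apply Theorem \ref{th:main}.
\end{proof}

As an example, take $m=1$, $p=2$ and $c=(1,-t)$ with $t>1$. Let $\lambda>0$ be the solution of $2\lambda+(1+\lambda)^{-1}=t$. The function
\[
f(z)=\left(1-\frac z{1+\lambda}\right)\exp\left(-\frac{2\lambda z}{1-z}\right)
\]
has the required coefficients. It is a constant multiple of the derivative of $(1-z)^2e^{-2\lambda z/(1-z)}$, so its residue at $1$ vanishes. By Theorem \ref{th:main}, $f=f_c$. This recovers the known solution of the two-coefficient problem (cf. \cite{ABKS,SS}).

\section{Dependence on the data}

For $a\in\mathcal P$, write $h_a=e^{g_a}$ with $g_a$ as in Lemma \ref{lm:exist}.

\begin{proposition}\label{prop:Lip}
Let $\mathcal B\subset\mathcal P$ be bounded and let $K\subset\D$ be compact. There is a constant $C$ such that
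\[
\big\||h_{a'}|-|h_a|\big\|_{L^2(dA)}+\sup_K|g_{a'}-g_a|\le C\|a'-a\|,\qquad a,a'\in\mathcal B.
\]
Moreover $V\in C^{1,1}_{\rm loc}(\mathcal P)$, and its differential at $a$ is $P\mapsto2\re\int_\D|h_a|^2P\,dA$.
\end{proposition}

\begin{proof}
We apply \eqref{eq:RPFlog} to $g_a$ and $g_{a'}$, with each of the two weights $|h_a|^2$ and $|h_{a'}|^2$. This gives
\[
\int_\D\big(|h_{a'}|^2-|h_a|^2\big)\re(g_{a'}-g_a)\,dA=\re\int_\D\big(|h_{a'}|^2-|h_a|^2\big)(a'-a)\,dA.
\]
Put $X=\big\||h_{a'}|-|h_a|\big\|_{L^2(dA)}$. By \eqref{eq:monotone} the left side is at least $2X^2$. By the Cauchy--Schwarz inequality the right side is at most
\[
\big(V(a)^{1/2}+V(a')^{1/2}\big)\,\|a'-a\|\,X.
\]
Since $V\le E$ is bounded on $\mathcal B$, we get $X\le C\|a'-a\|$.

The functions $h_a$, $a\in\mathcal B$, form a normal family of zero-free functions, and $|h_a(\alpha_1)|$ is bounded below. By Hurwitz's theorem they are uniformly bounded below on every disc $\rho\overline\D$ with $\rho<1$. Hence
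\[
\|\re(g_{a'}-g_a)\|_{L^2(\rho\D)}\le C_\rho\|a'-a\|.
\]
We also have $(g_{a'}-g_a)(\alpha_1)=(a'-a)(\alpha_1)$. The mean-value inequality and the Borel--Carath\'eodory inequality now give the estimate on $K$.

Finally, by \eqref{eq:support} and the fact that $g_a+P\equiv a+P$,
\[
0\le V(a+P)-V(a)-2\re\int_\D|h_a|^2P\,dA\le E(g_a+P)-E(g_a)-2\re\int_\D|h_a|^2P\,dA.
\]
The right side is $O(\|P\|^2)$ as $P\to0$. So $V$ is differentiable with the stated differential. The differential is locally Lipschitz in $a$ by the bound on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:param}]
Choose locally a branch of $\log c_0$. Let $a(c)$ be the Taylor polynomial of degree $m$ of $\frac p2\log\sum_jc_jz^j$. Then $a(c)$ is holomorphic in $c$, and
\[
\mu_p(c)=V(a(c)),\qquad f_c=\exp\big(2g_{a(c)}/p\big).
\]
Both assertions follow from Proposition \ref{prop:Lip}.
\end{proof}

The number $\kappa$ enters our argument only through the inequality $\re\psi\ge0$ in Step 1 of the proof of Proposition \ref{prop:key}. Removing this dependence on the position of the nodes seems to need a different test function.

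\begin{problem}
Is $k\le n+r-2$ in Theorem \ref{th:nodes} for every configuration of $r\ge2$ nodes?
\end{problem}

\end{document}
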